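\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{mathptmx}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SBM}{SBM}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\Proj}{Proj}

\title{Bethe Hessian Eigenvectors beyond the Non-backtracking Overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

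\begin{document}
\maketitle

\begin{abstract}
In the stochastic block model with common expected degree $d>1$, the non-backtracking eigenvector of a planted eigenvalue $\mu$ with $\mu^2>d$ has squared overlap $1-d/\mu^2$ with the planted signal. We prove that the corresponding eigenvector of the Bethe Hessian always has strictly larger overlap. For general $d$, this overlap was only known to be positive. Our bound is asymptotically sharp both at the Kesten--Stigum threshold and as $d\to\infty$, and we also locate the outlier eigenvalue up to a factor $1-1/d$. For two symmetric communities, we deduce that the signs of the eigenvector give an estimator that is Bayes optimal to first order at the threshold.

The proof takes Laplace transforms in the Green's function recursion on the Poisson tree. This produces a self-adjoint transfer operator with a totally positive kernel, and the overlap is a residue that we bound through an exact identity.
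\end{abstract}

\section{Introduction}

The stochastic block model \cite{HLL} hides a partition in a random graph whose edge probabilities depend on the classes of the endpoints. When the expected degree $d$ is fixed, one can only hope to find a partition correlated with the hidden one. For two symmetric communities, such \emph{weak recovery} is possible exactly above the Kesten--Stigum threshold \cite{DKMZ,MNS15,Mas,MNS18}. Eigenvectors of the non-backtracking operator reach this threshold \cite{KMM,BLM}, and their quality is known exactly. For a planted eigenvalue $\mu$ with $\mu^2>d$, the squared correlation between the associated vector on the vertices and the planted signal tends to $1-d/\mu^2$ \cite[Theorem~2]{SZ22}.

Saade, Krzakala and Zdeborov\'a \cite{SKZ} proposed to use instead the Bethe Hessian
\[
H(t,G):=(t^2-1)I+D-tA
\]
at $t=\pm\sqrt d$, where $A$ and $D$ are the adjacency and degree matrices of $G$. Their simulations led to two observations. The first is that the negative eigenvalues detect communities down to the threshold. The second is that the method is systematically better than the non-backtracking one, and almost as good as belief propagation.

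The first observation is now a theorem. Stephan and Zhu \cite{SZ25} counted the negative outliers for $d\ge2$. For large $d$, they also located them within $O(\sqrt d)$ and placed their eigenvectors within $O(d^{-1/2})$ of the non-backtracking ones. Dong and McKenzie extended the count to all $d>1$ \cite{DM1}. They then proved in \cite{DM2}, the work closest to this one, that the outliers converge, that their eigenspaces have overlap at least some $c_\mu>0$ with the signal, and that a randomized rounding achieves weak recovery. No explicit bound on $c_\mu$ or on the outlier location is given there. Modified Bethe Hessians have been used for robust recovery \cite{MRW,HHMRS}, and the parameter $t=d/\mu$ was advocated in \cite{DCT}. None of these results explains the second observation, which is our subject. The precise statements are Theorems~\ref{thm:main}, \ref{thm:allt} and~\ref{thm:sign}.

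\begin{thm}[Informal]
For every $d>1$ and every planted eigenvalue with $\mu^2>d$, the squared overlap of the Bethe Hessian is strictly larger than the non-backtracking value $1-d/\mu^2$. For two symmetric communities, rounding by signs achieves weak recovery, and the ratio of its advantage over random guessing to the best possible advantage tends to $1$ at the threshold.
\end{thm}

The difficulty is that the ratio of the two overlaps tends to $1$ both at the threshold and as $d\to\infty$. An argument that loses any constant factor therefore fails. We work with the spectral measure of $H$ in the planted direction, as is done for spiked random matrices in \cite{Noiry}. The outlier is then the leftmost atom of the limiting measure, and the squared overlap is its mass.

We take from \cite{DM2} the Green's function weights on the limiting tree, and the idea that the outlier sits at the shift where a transfer operator balances the decay of the planted correlations. We apply a Laplace transform to these weights, a device familiar from the study of random operators on trees and sparse graphs \cite{AAT,KSV}. Since the offspring law is Poisson, the transfer operator becomes a symmetric integral operator with a Bessel kernel. A second Bessel kernel governs the derivative in the shift, and hence the mass of the atom. The new ingredient is the identity \eqref{eq:identity}, which links the two kernels. It reduces the comparison to two pointwise inequalities for the top eigenfunction. One follows from Cauchy--Schwarz and the other from total positivity.

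\section{Main Results}

\subsection{The Stochastic Block Model}

Fix a symmetric nonnegative $r\times r$ matrix $P$ and a probability vector $\pi$ with positive entries. Let $\sigma:[n]\to[r]$ have classes of sizes $\pi_in$. In $G_n\sim\SBM_n(P,\pi)$, the edges $uv$ are present independently with probabilities $P_{\sigma(u)\sigma(v)}/n$. As in \cite{DM2}, we assume that all rows of $Q:=P\diag(\pi)$ have the same sum $d>1$.

\subsection{Informative eigenvalues}

Let $Q\varphi_i=\mu_i\varphi_i$, with real $\varphi_i$ orthonormal in $L^2(\pi)$, and put $X_i(u):=\varphi_i(\sigma(u))$. The vectors $X_i/\sqrt n$ are orthonormal. An eigenvalue $\mu$ is \emph{informative} if $\mu^2>d$. We write $m_\mu$ for its multiplicity, and $r_+$ and $r_-$ for the total multiplicities of the positive and negative informative eigenvalues.

\subsection{Our results}

Our first theorem sharpens \cite[Theorem~2.2]{DM2}.

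\begin{thm}[Overlaps and outlier locations]\label{thm:main}
Let $\mu$ be informative and put $\tau:=d/\mu^2$. There are $\delta,q>0$, depending only on $d$ and $|\mu|$, with the following properties. Exactly $m_\mu$ eigenvalues of $H(\sgn(\mu)\sqrt d,G_n)$ converge in probability to $-\delta$. The span $E_{\mu,n}$ of their eigenvectors satisfies
\[
\|\Proj_{E_{\mu,n}}x\|_2\xrightarrow{\PP}q
\]
uniformly over unit vectors $x\in\operatorname{span}\{X_i:\mu_i=\mu\}$. Moreover,
\begin{equation}\label{eq:main-q}
1-\tau\;<\;q^2\;\le\;(1-\tau)\left(1+\frac{1-\sqrt\tau}{d-1}\right)^2
\end{equation}
and
\begin{equation}\label{eq:main-delta}
\left(1-\frac1d\right)\sqrt\tau\,\bigl(|\mu|-\sqrt d\bigr)^2\;\le\;\delta\;\le\;\sqrt\tau\,\bigl(|\mu|-\sqrt d\bigr)^2.
\end{equation}
\end{thm}

Thus one may take $c_\mu=\sqrt{1-d/\mu^2}$ in \cite[Theorem~2.2]{DM2}. By the upper bound in \eqref{eq:main-q}, this cannot be multiplied by any constant larger than $1$, even for a single fixed $d$.

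The inequality holds for every parameter $t$ at which a planted direction of the same sign is visible in the negative spectrum. Let $\nu_{i,n}$ be the probability measure defined by
\[
\int f\,d\nu_{i,n}=\frac1n\langle X_i,f(H(t,G_n))X_i\rangle .
\]

\begin{thm}[All parameters]\label{thm:allt}
Let $|t|>1$ and $\mu=\mu_i$ with $t\mu>0$. Then $\nu_{i,n}$ converges weakly in probability to a probability measure $\nu$ that depends only on $d$, $|t|$ and $|\mu|$. For $t,\mu>0$, the following hold.
\begin{enumerate}
\item If $\mu\le\max\{t,d/t\}$, then $\nu((-\infty,0))=0$.
\item If $d/\mu<t<\mu$, then the support of $\nu$ has a leftmost point $-\delta<0$, which is an atom. Its mass $q^2$ and its location satisfy
\begin{equation}\label{eq:q}
1-\frac d{\mu^2}\;<\;q^2\;\le\;\left(1-\frac d{\mu^2}\right)\left(1+\frac{1-t/\mu}{t^2-1}\right)^2,
\end{equation}
\begin{equation}\label{eq:delta}
\left(1-\frac1{t^2}\right)(\mu-t)\left(t-\frac d\mu\right)\;\le\;\delta\;\le\;(\mu-t)\left(t-\frac d\mu\right).
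\end{equation}
\end{enumerate}
\end{thm}

An exact formula for $q$ is given in \eqref{eq:qdef}. By the Ihara--Bass formula, the non-backtracking eigenvector corresponds to the endpoint $t=\mu$, where the two sides of \eqref{eq:q} meet. It therefore has the smallest overlap in the whole family.

We next turn to rounding. Take $\pi=(1/2,1/2)$, and let $P$ have diagonal entries $c_{\rm in}>0$ and off-diagonal entries $c_{\rm out}>0$. Then $d=(c_{\rm in}+c_{\rm out})/2$ and $\mu=(c_{\rm in}-c_{\rm out})/2$. Let the label vector $X\in\{\pm1\}^n$ be uniform among balanced vectors. For $\wh X\in\{\pm1\}^n$, put
\[
\ov(X,\wh X):=\frac{|\langle X,\wh X\rangle|}{2n}.
\]
This is the fraction of correct labels after relabeling, minus $1/2$. Let $W:=\lim_\ell d^{-\ell}Z_\ell$, where $Z_\ell$ is the size of generation $\ell$ in a Galton--Watson tree with $\mathrm{Poi}(d)$ offspring.

\begin{thm}[Sign rounding]\label{thm:sign}
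Suppose $\epsilon:=1-d/\mu^2>0$, and let $v$ be a unit vector spanning $E_{\mu,n}$. Put $\wh X(u)=1$ if $v(u)\ge0$, and $\wh X(u)=-1$ otherwise. There are constants $0<\ov_{\rm BH}\le\ov_*$ such that:
\begin{enumerate}
\item $\ov(X,\wh X)\to\ov_{\rm BH}$ in probability.
\item Every estimator $\widetilde X$ based on $G_n$ has $\limsup_n\EE\,\ov(X,\widetilde X)\le\ov_*$.
\item For fixed $d>1$, as $\epsilon\downarrow0$,
\[
\ov_*-\ov_{\rm BH}=O(\epsilon),\qquad
\ov_{\rm BH}\sim\ov_*\sim\EE\bigl[\sqrt W\,\bigr]\sqrt{\frac{\epsilon}{2\pi}}.
\]
\end{enumerate}
\end{thm}

This is the algorithm proposed in \cite{SKZ}. For comparison, the guarantee for the randomized rounding in \cite[Theorem~2.3]{DM2} is $c_\mu^2/512$, which is $O(\epsilon)$ by \eqref{eq:main-q}. The constant $\ov_*$ is the reconstruction advantage on the tree. For independent labels, part (2) is due to Mossel, Neeman and Sly \cite{MNS16}, and $\ov_*$ is attained by a method based on belief propagation \cite{MNS16,YP}.

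\begin{remark}
Our strict comparison with the non-backtracking operator concerns the correlation of the eigenvector with the signal. The simulations in \cite{SKZ} measure the fraction of correct labels after rounding, and we do not prove a strict comparison for that quantity. For $|t|\ne\sqrt d$, we describe the spectral measure and make no claim about the number of outliers.
\end{remark}

Sections~\ref{sec:green} and~\ref{sec:transfer} construct the weights and the transfer operator. Section~\ref{sec:bounds} proves \eqref{eq:q} and \eqref{eq:delta} for quantities defined on the tree. Section~\ref{sec:finite} identifies these with the spectral data of $G_n$, and Section~\ref{sec:recovery} proves Theorem~\ref{thm:sign}.

\section{Green's function weights}\label{sec:green}

Fix $t>1$. We need the weights of \cite[Section~3]{DM2} at complex shifts $z$ with $\Re z>0$. Let $T$ be a locally finite tree and $T'$ a finite subtree. Write $H_{T'}$ for the principal submatrix of $H(t,T)$ indexed by $T'$. Root $T$ at a vertex $u\in T'$, and let $\ch(x)$ be the set of children of $x$ in $T$. Put $\Gamma_x=0$ for $x\notin T'$, and define
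\begin{equation}\label{eq:rec}
\Gamma_x:=\frac{t}{t^2+z+\sum_{w\in\ch(x)}(1-t\Gamma_w)}\quad(x\in T'\setminus\{u\}),\qquad
R:=t^2-1+z+\sum_{w\in\ch(u)}(1-t\Gamma_w).
\end{equation}
Taking Schur complements from the leaves inward gives
\begin{equation}\label{eq:product}
(H_{T'}+z)^{-1}(u,x)=R^{-1}\prod_{w\in(u,x]}\Gamma_w,
\end{equation}
where $(u,x]$ is the path from $u$ to $x$ with $u$ removed.

\begin{lemma}\label{lem:green}
We have $|\Gamma_x(z)|\le\Gamma_x(\Re z)\le t/(t^2+\Re z)$ and $|R(z)|\ge R(\Re z)\ge t^2-1+\Re z$. As $T'\uparrow T$, these quantities converge to analytic functions on $\Re z>0$ that satisfy \eqref{eq:rec} and the same bounds. The limits $\cG(u,x)$ of \eqref{eq:product} satisfy $(H(t,T)+z)\cG=I$ entrywise.
\end{lemma}

\begin{proof}
For real $z$, induction from the leaves shows that $0\le\Gamma_x\le t/(t^2+z)$, and that $\Gamma_x$ increases with $T'$ and decreases with $z$. For complex $z$, the same induction shows that the real parts of $R$ and of each denominator are at least their values at $\Re z$. Monotone convergence and Vitali's theorem give the limits, which do not depend on the exhaustion. The recursion and the resolvent equation involve only finite sums, so they pass to the limit.
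\end{proof}

From now on, $(T,o)$ is a Galton--Watson tree with $\mathrm{Poi}(d)$ offspring, $T_w$ is the subtree below $w$, and $|x|:=\dist(o,x)$. The weights are those of the whole tree, rooted at $o$.

\begin{dfn}
Put
\[
\gamma(\rho):=\frac t{1+\rho},\qquad b(\rho):=1-t\gamma(\rho),\qquad
\Gamma:=\gamma(R),\qquad\beta=\beta(T):=b(R),
\]
and
\[
g_\ell(z):=d^{-\ell}\,\EE\sum_{|x|=\ell}\cG(o,x).
\]
\end{dfn}

Each $g_\ell$ is analytic, with $|g_\ell(z)|\le g_\ell(\Re z)$. Write $\dot\beta=\partial_z\beta$. From \eqref{eq:rec},
\begin{equation}\label{eq:beta}
R=t^2-1+z+\sum_{w\sim o}\beta(T_w),\qquad
\beta=\frac\Gamma t\Bigl(z+\sum_{w\sim o}\beta(T_w)\Bigr),\qquad
\dot\beta=\Gamma^2\Bigl(1+\sum_{w\sim o}\dot\beta(T_w)\Bigr).
\end{equation}
For real $z$ we have $z/(t^2+z)\le\beta\le1$ and $0\le\dot\beta\le1/z$. The last bound is Cauchy's estimate, since $|1-\beta|\le1$ on the half-plane.

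\section{The transfer operator}\label{sec:transfer}

In this section and the next, $z>0$ is real.

\subsection{Two symmetric kernels}

\begin{dfn}
For $x,y\ge0$ and $s\in\{0,1\}$, put
\[
F(y):=\EE\,\re^{-yR},\qquad
k_s(x,y):=t^{s+1}\re^{-x-y}\sum_{j\ge0}\frac{(t^2xy)^j}{j!\,(j+s)!},
\]
\[
(f,g)_s:=\int_0^\infty f(y)g(y)\,y^sF(y)\,dy,\qquad (K_sf)(x):=(k_s(x,\cdot),f)_s.
\]
For a nonnegative function $f$ of the tree, put $\wh f(y):=\EE[f(T)\re^{-y\beta}]$. Finally, let
\[
\psi(y):=z+d\,\EE[\beta\re^{-y\beta}],\qquad \chi(y):=1+d\,\EE[\dot\beta\re^{-y\beta}].
\]
\end{dfn}

The functions $\psi$ and $\chi$ are positive and bounded. By Tonelli's theorem, $(f,K_sg)_s=(K_sf,g)_s$ for $f,g\ge0$. Termwise integration gives
\begin{equation}\label{eq:laplace}
\int_0^\infty k_s(x,y)\,y^s\re^{-\rho y}\,dy=\gamma(\rho)^{s+1}\re^{-xb(\rho)}\qquad(\rho>0).
\end{equation}

\begin{lemma}\label{lem:poisson}
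We have $g_\ell(z)=(1,K_0^\ell1)_0$, and
\begin{equation}\label{eq:F}
F'=-(t^2-1+\psi)F,\qquad \partial_zF=-y\chi F,
\end{equation}
\begin{equation}\label{eq:psichi}
\psi=z+\frac dtK_0\psi,\qquad \chi=1+dK_1\chi .
\end{equation}
\end{lemma}

\begin{proof}
The subtrees $T_w$, $w\sim o$, form a Poisson process whose intensity is $d$ times the law of $T$. Hence
\[
F(y)=\exp\bigl(-(t^2-1+z)y-d\,\EE[1-\re^{-y\beta}]\bigr),
\]
which gives \eqref{eq:F}. For a constant $c\ge0$, Mecke's formula gives
\begin{equation}\label{eq:mecke}
\EE\Bigl[\Bigl(c+\sum_{w\sim o}f(T_w)\Bigr)\re^{-yR}\Bigr]=\bigl(c+d\wh f(y)\bigr)F(y).
\end{equation}
By \eqref{eq:laplace}, the function $h=\Gamma^{s+1}(c+\sum_{w\sim o}f(T_w))$ therefore has $\wh h=K_s(c+d\wh f)$. Applying this to the last two identities of \eqref{eq:beta} gives \eqref{eq:psichi}.

Now let $f_1=\Gamma$ and $f_{\ell+1}=\Gamma\sum_{w\sim o}f_\ell(T_w)$, so that $\wh f_\ell=d^{\ell-1}K_0^\ell1$. By \eqref{eq:product}, $\sum_{|x|=\ell}\cG(o,x)=R^{-1}\sum_{w\sim o}f_\ell(T_w)$ for $\ell\ge1$. Integrating \eqref{eq:mecke} over $y$ gives the formula for $g_\ell$. For $\ell=0$, it reads $\EE R^{-1}=\int F$.
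\end{proof}

\subsection{The top eigenfunction}

\begin{prop}\label{prop:top}
The operator $K_0$ is compact and positive semidefinite on $L^2(F\,dy)$. Its top eigenvalue $\lambda=\lambda(z)$ is simple, with an eigenfunction of the form
\[
\phi(x)=\EE\,\re^{-x\omega},
\]
where $\omega$ is a random variable in $[z/(t^2+z),1]$. The function $\lambda$ is continuously differentiable, and
\begin{equation}\label{eq:lambda'}
\frac{\lambda'(z)}{\lambda(z)}=-\frac{(\chi,\phi^2)_1}{(\phi,\phi)_0}<0.
\end{equation}
\end{prop}

\begin{proof}
We have $k_0(x,y)\le t\re^{-x-y+2t\sqrt{xy}}\le t\re^{(t-1)(x+y)}$ and $F(y)\le\re^{-(t^2-1)y}$. So $K_0$ is unitarily equivalent to the operator $\widetilde K$ on $L^2(dy)$ with kernel
\begin{equation}\label{eq:HS}
\sqrt{F(x)}\,k_0(x,y)\sqrt{F(y)}\le t\re^{-(t-1)^2(x+y)/2}.
\end{equation}
This operator is Hilbert--Schmidt, and the series for $k_0$ writes it as a sum of positive semidefinite operators of rank one. Its kernel is strictly positive. By Jentzsch's theorem, $\lambda$ is simple and has a positive eigenfunction.

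Consequently, $\lambda^{-\ell}K_0^\ell1$ converges in $L^2(F\,dy)$ to a positive eigenfunction. The convergence also holds at every $x\ge0$, because $k_0(x,\cdot)\in L^2(F\,dy)$. For $\ell\ge1$, the function $K_0^\ell1=d^{1-\ell}\wh f_\ell$ is the Laplace transform of a finite positive measure on $[z/(t^2+z),1]$. By weak compactness, so is the limit. We normalize it by $\phi(0)=1$.

By \eqref{eq:F}, \eqref{eq:HS} and dominated convergence, $z\mapsto\widetilde K$ is continuously differentiable in Hilbert--Schmidt norm. Its derivative is $-\frac12(y\chi\widetilde K+\widetilde Ky\chi)$, where $y\chi$ acts by multiplication. First-order perturbation of a simple eigenvalue gives \eqref{eq:lambda'}.
\end{proof}

Until the end of Section~\ref{sec:bounds}, we write
\[
\mu=\mu(z):=1/\lambda(z).
\]
We will later choose $z$ so that this is a planted eigenvalue. Take $\omega$ independent of $R$, and put
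\[
R^+:=R+\omega,\qquad \bar\omega:=\EE\,\omega,\qquad a:=(1,\phi)_0=\EE[1/R^+],\qquad
\xi(x):=\EE\bigl[(t^2-1+\omega)\re^{-x\omega}\bigr].
\]
Since $F(y)\phi(y)=\EE\,\re^{-yR^+}$, the equation $\phi=\mu K_0\phi$ and \eqref{eq:laplace} give $\EE\,\re^{-x\omega}=\mu\EE[\gamma(R^+)\re^{-xb(R^+)}]$. By uniqueness of Laplace transforms,
\begin{equation}\label{eq:omega}
\EE f(\omega)=\mu\,\EE\bigl[\gamma(R^+)f(b(R^+))\bigr]
\end{equation}
for every bounded measurable $f$ on $[0,1]$.

\begin{lemma}\label{lem:scalar}
We have $\mu>\max\{t,d/t\}$, and
\begin{equation}\label{eq:scalar}
\bar\omega\le1-\frac t\mu,\qquad
\frac{\mu a}t=\EE\frac1{t^2-1+\omega}\ge\frac1{t^2-1+\bar\omega},\qquad
a\psi(0)\ge1-\frac t\mu,
\end{equation}
\begin{equation}\label{eq:z}
za=\Bigl(1-\frac d{t\mu}\Bigr)(\psi,\phi)_0 .
\end{equation}
\end{lemma}

\begin{proof}
Pairing the first equation of \eqref{eq:psichi} with $\phi$ gives \eqref{eq:z}, and hence $t\mu>d$. Taking $f=1$ in \eqref{eq:omega} gives $\EE\gamma(R^+)=1/\mu$. Taking $f(\omega)=1-\omega$ then gives
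\[
1-\bar\omega=t\mu\,\EE[\gamma(R^+)^2]\ge t/\mu .
\]
As $\bar\omega>0$, this also shows $\mu>t$. Next, note that
\begin{equation}\label{eq:algebra}
t^2-1+b(\rho)=t\rho\gamma(\rho).
\end{equation}
The second claim in \eqref{eq:scalar} follows from \eqref{eq:omega} with $f(\omega)=1/(t^2-1+\omega)$ and Jensen's inequality.

Finally, $\EE R^+=t^2-1+\psi(0)+\bar\omega$, and convexity gives $1/\mu\ge\gamma(\EE R^+)$. Hence
\[
\psi(0)\ge t(\mu-t)-\bar\omega
=\Bigl(\frac\mu t-1\Bigr)(t^2-1+\bar\omega)+\Bigl(\frac\mu t(1-\bar\omega)-1\Bigr).
\]
The last bracket is nonnegative by the first claim. Multiplying by $a$ and using the second claim gives the third.
\end{proof}

We now prove the two pointwise inequalities.

\begin{lemma}\label{lem:pointwise}
For every $x>0$,
\[
a\,\xi(x)>\frac t\mu\,\phi(x)^2,\qquad a\,\psi(x)\ge\Bigl(1-\frac t\mu\Bigr)\phi(x).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scalar}, Cauchy--Schwarz and $\omega>0$,
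\[
\frac{\mu a}t\,\xi(x)=\EE\Bigl[\frac1{t^2-1+\omega}\Bigr]\,\EE\bigl[(t^2-1+\omega)\re^{-x\omega}\bigr]\ge\phi(x/2)^2>\phi(x)^2 .
\]

The second inequality holds at $x=0$ by \eqref{eq:scalar}, so it suffices to show that $\psi/\phi$ is nondecreasing. Since $d\lambda/t<1$, iterating \eqref{eq:psichi} gives
\[
\psi=z\sum_{\ell\ge0}(d/t)^\ell K_0^\ell1
\]
pointwise. The function $1/\phi$ is nondecreasing, and $K_0\phi=\lambda\phi$. It is thus enough to show that if $f\ge0$ is bounded and $f/\phi$ is nondecreasing, then $K_0f/K_0\phi$ is nondecreasing.

This is a standard consequence of total positivity \cite{Karlin}, which we verify directly. Write
\[
K_0f(x)=t\re^{-x}\sum_{j\ge0}c_j(f)x^j,\qquad c_j(f):=\frac{t^{2j}}{j!^2}\int_0^\infty y^j\re^{-y}F(y)f(y)\,dy.
\]
Tilting a probability measure on the line by a nondecreasing density cannot decrease the mean of a nondecreasing function. The ratio $c_j(f)/c_j(\phi)$ is the mean of $f/\phi$ under the density proportional to $y^j\re^{-y}F\phi$, so it is nondecreasing in $j$. In turn, $K_0f(x)/K_0\phi(x)$ is the mean of this ratio under the weights proportional to $c_j(\phi)x^j$, so it is nondecreasing in $x$.
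\end{proof}

\section{Bounds on the overlap and the shift}\label{sec:bounds}

\subsection{The overlap}

Define $q=q(z)>0$ by
\begin{equation}\label{eq:qdef}
q^2:=\frac{a^2}{(\chi,\phi^2)_1}.
\end{equation}
Section~\ref{sec:finite} shows that this is the mass of the atom. The next proposition is the central step.

\begin{prop}\label{prop:lower}
We have $q^2>1-d/\mu^2$.
\end{prop}

\begin{proof}
Put $\eta:=\xi+\psi\phi$. Since $\xi=(t^2-1)\phi-\phi'$, equation \eqref{eq:F} gives
\begin{equation}\label{eq:eta}
F(y)\eta(y)=-(F\phi)'(y)=\EE\bigl[R^+\re^{-yR^+}\bigr].
\end{equation}
In particular, $(1,\eta)_0=1$ and $(1,\eta)_1=a$. Using \eqref{eq:omega} and \eqref{eq:algebra}, and then \eqref{eq:laplace} and \eqref{eq:eta}, we find
\[
\xi(x)=t\mu\,\EE\bigl[R^+\gamma(R^+)^2\re^{-xb(R^+)}\bigr]=t\mu\,(K_1\eta)(x).
\]
Now pair the equation $\chi=1+dK_1\chi$ with $\eta$. All terms are finite, since $\chi$, $\xi$ and $\eta$ are bounded. By the symmetry of $K_1$,
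\[
(\chi,\eta)_1=a+\frac d{t\mu}(\chi,\xi)_1 .
\]
Equivalently,
\begin{equation}\label{eq:identity}
a=\Bigl(\chi,\ \Bigl(1-\frac d{t\mu}\Bigr)\xi+\psi\phi\Bigr)_1 .
\end{equation}
The coefficient of $\xi$ is positive by Lemma~\ref{lem:scalar}. Multiplying by $a$ and applying Lemma~\ref{lem:pointwise} gives
\[
a^2>\Bigl[\Bigl(1-\frac d{t\mu}\Bigr)\frac t\mu+1-\frac t\mu\Bigr](\chi,\phi^2)_1
=\Bigl(1-\frac d{\mu^2}\Bigr)(\chi,\phi^2)_1 .\qedhere
\]
\end{proof}

\begin{prop}\label{prop:upper}
The number $q$ satisfies the upper bound in \eqref{eq:q}.
\end{prop}

\begin{proof}
Let $R_1,R_2,\dots$ be copies of $R$ and let $\omega'$ be a copy of $\omega$, independent of each other and of $R^+$. For $\rho\ge t^2-1$, define
\[
\rho_0=\rho,\qquad\rho_j=R_j+b(\rho_{j-1}),\qquad
h_\ell(\rho):=\frac{\gamma(\rho_0)\cdots\gamma(\rho_{\ell-1})}{\rho_\ell}.
\]
The functions $F\phi$ and $F\phi^2$ are the Laplace transforms of $R^+$ and $R^++\omega'$. Repeated use of \eqref{eq:laplace} therefore gives
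\[
\EE\,h_\ell(R^+)=(1,K_0^\ell\phi)_0=\mu^{-\ell}a,\qquad
\EE\bigl[h_\ell(R^++\omega')^2\bigr]=(1,K_1^\ell\phi^2)_1 .
\]

We claim that $h_\ell(\rho)=c/(\rho+c')$, where $c>0$ and $c'\ge0$ depend only on $R_1,\dots,R_\ell$. This is clear for $\ell=0$. The induction step is the identity
\[
\frac{\gamma(\rho)}{R_1+c'+b(\rho)}=\frac{\gamma(R_1+c')}{\rho+b(R_1+c')},
\]
in which $b(R_1+c')\ge0$ because $R_1\ge t^2-1$. It follows that
\[
h_\ell(R^++\omega')\ge\frac{t^2-1}{t^2-1+\omega'}\,h_\ell(R^+).
\]
By \eqref{eq:psichi}, $\chi\ge\sum_{\ell\ge0}d^\ell K_1^\ell1$. Using the symmetry of $K_1$, independence and Jensen's inequality, we obtain
\[
(\chi,\phi^2)_1\ge\sum_{\ell\ge0}d^\ell\bigl(\EE\,h_\ell(R^++\omega')\bigr)^2
\ge\frac{a^2}{1-d/\mu^2}\Bigl(\frac{t^2-1}{t^2-1+\bar\omega}\Bigr)^2 .
\]
The claim now follows from $\bar\omega\le1-t/\mu$.
\end{proof}

\subsection{The shift}

\begin{prop}\label{prop:shift}
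The bounds \eqref{eq:delta} hold with $z$ in place of $\delta$.
\end{prop}

\begin{proof}
By \eqref{eq:z}, we must show that
\[
\frac{t^2-1}t(\mu-t)\le\frac{(\psi,\phi)_0}a\le t(\mu-t).
\]
We have $1=(1,\eta)_0\ge(t^2-1)a+(\psi,\phi)_0$. Also $1/a\le(\mu/t)(t^2-t/\mu)=t\mu-1$ by \eqref{eq:scalar}. Together these give the upper bound.

For the lower bound, let $f_0(y)=\re^{-(t^2-1)y}$. By \eqref{eq:laplace}, $\int k_0(x,y)f_0(y)\,dy=1/t$. Cauchy--Schwarz for the positive semidefinite kernel $k_0$, applied to $F\phi$ and $f_0$, yields
\[
\frac{a^2}{t^2}\le\frac{(\phi,K_0\phi)_0}{t(t^2-1)}=\frac{(\phi,\phi)_0}{t\mu(t^2-1)} .
\]
Combining this with Lemma~\ref{lem:pointwise},
\[
\frac{(\psi,\phi)_0}a\ge\Bigl(1-\frac t\mu\Bigr)\frac{(\phi,\phi)_0}{a^2}\ge\frac{t^2-1}t(\mu-t).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:bijection}
The map $z\mapsto1/\lambda(z)$ is an increasing bijection from $(0,\infty)$ onto $(\max\{t,d/t\},\infty)$.
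\end{cor}

\begin{proof}
The map is continuous and strictly increasing by \eqref{eq:lambda'}. It takes values in this interval by Lemma~\ref{lem:scalar}. The lower bound in Proposition~\ref{prop:shift} forces $\mu\to\max\{t,d/t\}$ as $z\downarrow0$. The upper bound forces $\mu\to\infty$ as $z\to\infty$.
\end{proof}

\section{Finite convergence}\label{sec:finite}

From now on, $\mu$ again denotes a planted eigenvalue. Label $T$ by the Markov chain with root law $\pi$ and transition matrix $Q/d$. Then
\begin{equation}\label{eq:cov}
\EE[X_j(o)X_i(x)\mid T]=\mathbf 1_{\{i=j\}}(\mu_i/d)^{|x|}.
\end{equation}
Write $B_L(u)$ for the ball of radius $L$ about $u$. We use local convergence in the following standard form; see \cite[Propositions~35--36]{BLM} and \cite[Lemma~7.1]{DM2}.

\begin{lemma}\label{lem:local}
Let $f(G,u)$ be determined by the labeled ball $B_L(u)$ and bounded by a polynomial in $|B_L(u)|$. Then $n^{-1}\sum_uf(G_n,u)\to\EE f(T,o)$ in probability.
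\end{lemma}

\begin{prop}\label{prop:measure}
Let $t>1$ and $H_n=H(\pm t,G_n)$. There are probability measures $\nu_i$ such that
\begin{equation}\label{eq:gram}
\frac1n\langle X_j,f(H_n)X_i\rangle\xrightarrow{\PP}\mathbf 1_{\{i=j\}}\int f\,d\nu_i
\end{equation}
for all bounded continuous $f$. For nonreal $z$ with $\Re z>td$,
\begin{equation}\label{eq:stieltjes}
\int\frac{d\nu_i(x)}{x+z}=\sum_{\ell\ge0}(\pm\mu_i)^\ell g_\ell(z).
\end{equation}
\end{prop}

\begin{proof}
Take the plus sign first, and fix such a $z$. Then $c:=t/(t^2+\Re z)<1/d$. On any labeled graph, put
\[
U_L(u):=\sum_{x\in B_L(u)}(H_{B_L(u)}+z)^{-1}(u,x)\,X_i(x)
\]
if $B_L(u)$ is a tree, and $U_L(u):=0$ otherwise. This is determined by $B_{L+1}(u)$, and $|U_L(u)|\le C|B_L(u)|$ by Lemma~\ref{lem:green}.

On $T$, the values of $U_L$ at $o$ and at its neighbors are bounded, uniformly in $L$, by $C\sum_\ell c^\ell Z_\ell$. This variable has all moments, since $\|Z_\ell\|_p\le C_pd^\ell$. Moreover, $U_L\to U:=\cG X_i$ pointwise almost surely, and $(H+z)U=X_i$. Dominated convergence gives
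\[
\EE\bigl|[(H+z)U_L-X_i](o)\bigr|^2\to0,\qquad \EE[X_j(o)U_L(o)]\to\EE[X_j(o)U(o)].
\]
On $G_n$, we have
\[
\|(H_n+z)^{-1}X_i-U_L\|_2\le|\Im z|^{-1}\|(H_n+z)U_L-X_i\|_2 .
\]
Apply Lemma~\ref{lem:local} for fixed $L$, and then let $L\to\infty$. By \eqref{eq:cov},
\[
\frac1n\langle X_j,(H_n+z)^{-1}X_i\rangle\xrightarrow{\PP}\EE[X_j(o)U(o)]=\mathbf 1_{\{i=j\}}\sum_{\ell\ge0}\mu_i^\ell g_\ell(z).
\]

The spectral measures of $H_n$ at $X_i/\sqrt n$ and at $(X_i+X_j)/\sqrt{2n}$ are tight in probability, since their second moments converge by Lemma~\ref{lem:local}. Their Stieltjes transforms converge on an open set, so the measures converge weakly in probability. Polarization gives \eqref{eq:gram}.

On a tree, $H(-t)$ is conjugate to $H(t)$ by the diagonal matrix $(-1)^{|x|}$. This multiplies $\cG(u,x)$ by $(-1)^{\dist(u,x)}$, so the same proof covers the minus sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allt}]
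Proposition~\ref{prop:measure} gives the convergence and reduces us to $t,\mu>0$. If $\mu>\max\{t,d/t\}$, let $\delta>0$ be the solution of $\mu\lambda(\delta)=1$ given by Corollary~\ref{cor:bijection}. Otherwise put $\delta=0$. In both cases, $\mu\lambda(z)<1$ for real $z>\delta$. By Lemma~\ref{lem:poisson},
\[
|g_\ell(z)|\le g_\ell(\Re z)\le\lambda(\Re z)^\ell/(t^2-1).
\]
Hence $S(z):=\sum_\ell\mu^\ell g_\ell(z)$ is analytic on $\Re z>\delta$ and real on $(\delta,\infty)$. By the identity theorem, \eqref{eq:stieltjes} holds at all nonreal points of this half-plane. Stieltjes inversion gives $\nu((-\infty,-\delta))=0$. This proves (1).

In case (2), dominated convergence gives $\nu(\{-\delta\})=\lim_{z\downarrow\delta}(z-\delta)S(z)$. For real $z>\delta$, we have $S(z)=(1,(I-\mu K_0)^{-1}1)_0$. The operator $\widetilde K$ is continuous in $z$, so near $\delta$ its top eigenprojection is continuous and its spectral gap is bounded below. Therefore
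\[
S(z)=\frac{a^2}{(\phi,\phi)_0}\cdot\frac1{1-\mu\lambda(z)}+O(1)\qquad(z\downarrow\delta).
\]
By \eqref{eq:lambda'}, $\nu(\{-\delta\})$ equals \eqref{eq:qdef} at $z=\delta$. Propositions~\ref{prop:lower}, \ref{prop:upper} and~\ref{prop:shift} now give \eqref{eq:q} and \eqref{eq:delta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the outlier bound of \cite[Corollary~3.4]{DM1}: for every sufficiently small fixed $c>0$, with probability tending to one, $H(\pm\sqrt d,G_n)$ has at most $r_\pm$ eigenvalues below $-c$.

The two signs are treated in the same way, so let $H_n=H(\sqrt d,G_n)$. For each positive informative $\mu$, let $\nu_\mu,\delta_\mu,q_\mu$ be given by Theorem~\ref{thm:allt}. The $\delta_\mu$ are distinct by Corollary~\ref{cor:bijection}. For small $\zeta>0$, the intervals $I_\mu(\zeta):=[-\delta_\mu-\zeta,-\delta_\mu+\zeta]$ are disjoint and negative. Choose a continuous $f$ with $\mathbf 1_{I_\mu(\zeta/2)}\le f\le\mathbf 1_{I_\mu(\zeta)}$. By \eqref{eq:gram},
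\begin{equation}\label{eq:block}
\Bigl(\frac1n\langle X_i,f(H_n)X_j\rangle\Bigr)_{\mu_i=\mu_j=\mu}\xrightarrow{\PP}\Bigl(\int f\,d\nu_\mu\Bigr)I_{m_\mu}.
\end{equation}
The limit is invertible, so with high probability $I_\mu(\zeta)$ contains at least $m_\mu$ eigenvalues. Since $\sum_\mu m_\mu=r_+$, it contains exactly $m_\mu$. This holds for every small $\zeta$, so these eigenvalues converge to $-\delta_\mu$, and $f(H_n)=\Proj_{E_{\mu,n}}$ with high probability. Letting $\zeta\downarrow0$ shows that the limit in \eqref{eq:block} is $q_\mu^2I_{m_\mu}$. Finally, \eqref{eq:main-q} and \eqref{eq:main-delta} are \eqref{eq:q} and \eqref{eq:delta} at $t=\sqrt d$.
\end{proof}

\section{Weak recovery}\label{sec:recovery}

We now take two communities and put $\theta:=|\mu|/d\in(0,1)$. If $\mu<0$, we flip the labels at odd depths of $T$. In either case, each non-root vertex then copies the label of its parent with probability $\theta$, and is otherwise \emph{refreshed} to an independent uniform sign. Define
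\[
M_L:=\EE\bigl[X(o)\mid T,\ (X(x))_{|x|\ge L}\bigr],\qquad M:=\lim_{L\to\infty}M_L,\qquad \ov_*:=\tfrac12\EE|M|.
\]
The limit exists by backward martingale convergence. By the Markov property, $M_L$ is also the posterior mean given the first $L$ generations of $T$ and the labels at depth $L$.

We use the limiting eigenvector of Dong and McKenzie \cite[Propositions~5.3, 7.2, 7.3 and the proof of Theorem~2.2]{DM2}.

\begin{prop}[\cite{DM2}]\label{prop:DM}
Take the weights at $t=\sqrt d$ and $z=\delta$. The limits
\[
Y_u:=\lim_{L\to\infty}\ \sum_{x\in T_u:\ \dist(u,x)=L}X(x)\prod_{w\in[u,x)}\Gamma_w
\]
exist in $L^2$. They satisfy $Y_u=\Gamma_u\sum_{w\in\ch(u)}Y_w$ and $\EE[Y_uX(u)]>0$. Let $V$ be the positive constant multiple of $R^{-1}\sum_{w\sim o}Y_w$ with $\EE V^2=1$. For a suitable choice of the sign of $v$, the empirical law of $(X(u),\sqrt n\,v(u))$ converges weakly in probability to the law of $(X(o),V)$, and $\langle v,X\rangle/\sqrt n\to\EE[VX(o)]>0$ in probability.
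\end{prop}

By Theorem~\ref{thm:main}, $\EE[VX(o)]=q$. For every $L$, the variable $V$ is a function of $T$ and the labels at depths at least $L$. Hence, with $\sgn0=0$,
\begin{equation}\label{eq:tail}
\EE(M-qV)^2=\EE M^2-q^2,\qquad
\ov_{\rm BH}:=\tfrac12\EE[\sgn(V)X(o)]=\tfrac12\EE[\sgn(V)M]\le\ov_* .
\end{equation}

The next lemma shows that the lower bound $q^2>\epsilon$ almost matches $\EE M^2$. Expansions of this kind are standard in tree reconstruction; compare \cite{Sly,GRP}.

\begin{lemma}\label{lem:critical}
For fixed $d>1$, as $\epsilon\downarrow0$, we have $\EE M^2=\epsilon+O(\epsilon^2)$ and $\EE|M|\sim\EE[\sqrt W\,]\sqrt{2\epsilon/\pi}$.
\end{lemma}

\begin{proof}
Write $m=\EE M^2$, $m_4=\EE M^4$ and $k=d\theta^2=1/(1-\epsilon)$. Note that $m\ge q^2>0$ by \eqref{eq:tail}. Implicit constants depend only on $d$. Put $\Lambda=\artanh M$ and $J=\artanh(\theta M)$. Both have symmetric laws, $|J|\le\theta|\Lambda|$, and $|J|\le C|M|$.

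By Bayes' rule, $\Lambda=\sum_{w\sim o}J_w$, where $J_w$ is computed in $T_w$. Given $X(o)=1$, this is a compound Poisson sum. Its jump intensity is the law of $J$ weighted by $d(1+\tanh J)$. The law of $|\Lambda|$ does not depend on $X(o)$.

We first show that $m\to0$. Conditioning on $X(o)=1$ weights the law of $M$ by $1+M$. Computing $\EE[\re^{-\Lambda}\mid X(o)=1]$ from this fact and from the Poisson representation gives
\[
\EE\sqrt{1-M^2}=\exp\Bigl(-d\,\EE\bigl[1-\sqrt{1-\theta^2M^2}\bigr]\Bigr).
\]
By convexity of $1-\sqrt{1-x}$, the number $h:=1-\EE\sqrt{1-M^2}$ satisfies $h\le1-\re^{-kh}$. As $k\to1$, this forces $h\to0$, and $m\le2h$.

Given $X(o)=1$, the cumulants of $\Lambda$ are
\[
\kappa_{2j}=d\,\EE J^{2j}\le d\theta^{2j}\,\EE\Lambda^{2j},\qquad
\kappa_{2j-1}=d\,\EE[J^{2j-1}\tanh J]\in[0,\kappa_{2j}].
\]
In particular, $\kappa_1,\dots,\kappa_6=O(m)$. The moment-cumulant formula gives $\EE\Lambda^4=\kappa_4+O(m^2)$. Since $d\theta^4\to1/d<1$, it follows that $\EE\Lambda^4=O(m^2)$. As $J$ is bounded, $\kappa_3,\dots,\kappa_6=O(m^2)$. Then $\EE\Lambda^6=\kappa_6+O(m^3)$, and in the same way $\EE\Lambda^6=O(m^3)$.

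We now have $\EE\Lambda^2=\kappa_2+\kappa_1^2$ and $\EE\Lambda^4=\kappa_4+3\kappa_2^2+O(m^3)$. Insert the expansions $\Lambda^2=M^2+\frac23M^4+O(\Lambda^6)$ and $\Lambda^4=M^4+O(\Lambda^6)$, and their analogues for $J$. This gives
\[
m+\tfrac23m_4=km+\tfrac23d\theta^4m_4+k^2m^2+O(m^3),\qquad
(1-d\theta^4)m_4=3k^2m^2+O(m^3).
\]
Hence $k-1=k^2m+O(m^2)$. Since $m\to0$, we get $m=\epsilon+O(\epsilon^2)$.

The symmetric variables $\Lambda/\sqrt m$ are bounded in $L^4$, and their variances tend to $1$. Also $J-\theta\Lambda$ and $M-\Lambda$ are $O(|\Lambda|^3)$, and hence $O(m^{3/2})$ in $L^1$. By the Poisson representation, the characteristic function $f$ of any subsequential limit is real and satisfies
\[
f(s)=\exp\bigl(d(f(s/\sqrt d)-1)\bigr),\qquad f(s)=1-s^2/2+o(s^2).
\]
Two such solutions agree, because $|f_1-f_2|(s)\le d^j|f_1-f_2|(sd^{-j/2})\to0$ as $j\to\infty$. Since $W=d^{-1}\sum_{w\sim o}W(T_w)$, one solution is $\EE\,\re^{-s^2W/2}$. Thus $M/\sqrt m$ converges in law to $\sqrt W$ times an independent standard Gaussian. Uniform integrability gives the second claim.
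\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}]
\textbf{Proof of (1).}
We first show that $V\ne0$ almost surely when $T$ is infinite. For $L\ge1$, iterating the recursion gives
\[
V=\sum_{|x|=L}c_xY_x'X(x),\qquad Y_x':=Y_xX(x),
\]
where the $c_x>0$ depend only on $T$. By sign symmetry, the $Y'_x$ are i.i.d.\ given the tree, the labels and the refreshed vertices up to depth $L$, and their law does not depend on these data. Let $N_L$ count the refreshed vertices $x$ at depth $L$ with $Y'_x\ne0$. Given $Z_L$, it is binomial with a fixed positive success probability. So $N_L\to\infty$ in probability on the event that $T$ is infinite.

Condition on $T$, on all these $Y'_x$, on the labels at depths less than $L$, and on the set of refreshed vertices at depth $L$. Then $V$ is a constant plus $N_L$ nonzero terms with independent uniform signs. By the Erd\H os--Littlewood--Offord inequality \cite{Erdos}, it vanishes with probability $O((1+N_L)^{-1/2})$. Letting $L\to\infty$ proves the claim. Thus $\PP(V=0)=\PP(|T|<\infty)$.

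On a finite tree rooted at $o$,
\[
\langle f,H(t)f\rangle=(t^2-1)f(o)^2+\sum_{u}\sum_{w\in\ch(u)}(tf(w)-f(u))^2\ge0.
\]
Hence $v$ vanishes on the tree components of $G_n$, and $\wh X$ is constant there. By Lemma~\ref{lem:local}, the tree components with at most $j$ vertices cover a fraction $\PP(|T|\le j)+o_\PP(1)$ of the vertices, and their labels sum to $o_\PP(n)$. The other vertices with $\sqrt n\,|v(u)|\le\zeta$ make up a fraction at most
\[
\PP(|V|\le\zeta)-\PP(|T|\le j)+o_\PP(1).
\]
The difference of probabilities tends to $0$ as $\zeta\downarrow0$ and $j\to\infty$. We may therefore replace the sign by a continuous odd function that agrees with it outside $[-\zeta,\zeta]$. Proposition~\ref{prop:DM} then gives $\ov(X,\wh X)\to|\ov_{\rm BH}|$.

It remains to show that $\ov_{\rm BH}>0$. Use the same tree and the same refreshed labels for both values of $X(o)$, and call the results $V^+$ and $V^-$. The weights are positive, so $V^+\ge V^-$, and
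\[
4\,\ov_{\rm BH}=\EE[\sgn V^+-\sgn V^-].
\]
Given $X(o)=\pm1$ and $\deg(o)=j$, the variables $\pm Y_w$, $w\sim o$, are i.i.d.\ with positive mean. By the law of large numbers, $\PP(V^+>0>V^-\mid\deg(o)=j)\to1$ as $j\to\infty$. Every degree has positive probability, so $\ov_{\rm BH}>0$.

\textbf{Proof of (2).}
We adapt the argument of \cite{MNS16} to exactly balanced labels. Given $G_n$, the law of $X$ on balanced vectors is proportional to $\prod_{uv\in E(G_n)}(1+\theta_nX(u)X(v))$, where $\theta_n\to\mu/d$.

Fix $L$ and $j$, and choose independent uniform vertices $u_1,\dots,u_j$. Hide the labels at distance less than $L$ from them. Let $\mathcal F$ be generated by $G_n$, $\widetilde X$, the $u_i$ and all other labels. Then $\mathcal F$ determines $\langle X,\widetilde X\rangle/n$ up to $o(1)$ in $L^1$. The average of $X(u_i)\widetilde X(u_i)$ is within $j^{-1/2}$ of this quantity in $L^1$. Multiplying by the sign of the $\mathcal F$-measurable approximation and taking expectations gives
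\[
2\,\EE\,\ov(X,\widetilde X)\le\frac1j\sum_{i=1}^j\EE\bigl|\EE[X(u_i)\mid\mathcal F]\bigr|+j^{-1/2}+o(1).
\]

The labeled balls $B_L(u_i)$ converge jointly to those of $j$ independent labeled trees, with roots $o_i$. Let $\mathcal B$ record the shapes of these balls and their labels at depth $L$, and let $\Sigma$ be the sum of the hidden labels, before any flipping. By the form of the posterior, the $i$th summand converges to $\EE|\EE[X(o_i)\mid\mathcal B,\Sigma]|$.

The $X(o_i)$ are independent given $\mathcal B$. So $\sum_iI(X(o_i);\Sigma\mid\mathcal B)$ is at most the entropy of $\Sigma$. This is $O(\log j)$, since $\Sigma$ is an integer with $\EE|\Sigma|=O(j)$. By Pinsker's inequality, the average of the limiting summands is at most $\EE|M_L|+O(\sqrt{(\log j)/j})$. Now let $j\to\infty$, and then $L\to\infty$.

\textbf{Proof of (3).}
If $\sgn V\ne\sgn M$, then $|M|\le|M-qV|$. Hence $|M|-\sgn(V)M\le2|M-qV|$ always. By \eqref{eq:tail}, the bound $q^2>\epsilon$ of Theorem~\ref{thm:main}, and Lemma~\ref{lem:critical},
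\[
\ov_*-\ov_{\rm BH}\le\EE|M-qV|\le\sqrt{\EE M^2-\epsilon}=O(\epsilon).
\]
Lemma~\ref{lem:critical} also gives $\ov_*\sim\EE[\sqrt W\,]\sqrt{\epsilon/(2\pi)}$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAT} R.~Abou-Chacra, P.~W. Anderson, and D.~J. Thouless, \emph{A selfconsistent theory of localization}, J. Phys. C \textbf{6} (1973).
\bibitem{BLM} C.~Bordenave, M.~Lelarge, and L.~Massouli\'e, \emph{Nonbacktracking spectrum of random graphs: community detection and nonregular Ramanujan graphs}, Ann. Probab. \textbf{46} (2018).
\bibitem{DCT} L.~Dall'Amico, R.~Couillet, and N.~Tremblay, \emph{A unified framework for spectral clustering in sparse graphs}, J. Mach. Learn. Res. \textbf{22} (2021).
\bibitem{DKMZ} A.~Decelle, F.~Krzakala, C.~Moore, and L.~Zdeborov\'a, \emph{Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications}, Phys. Rev. E \textbf{84} (2011).
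\bibitem{DM1} D.~Dong and T.~McKenzie, \emph{The Bethe--Hessian down to the percolation threshold}, arXiv:2608.16672.
\bibitem{DM2} D.~Dong and T.~McKenzie, \emph{Bethe Hessian recovery through the Kesten--Stigum regime}, arXiv:2610.41802.
\bibitem{Erdos} P.~Erd\H os, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945).
\bibitem{GRP} Y.~Gu, H.~Roozbehani, and Y.~Polyanskiy, \emph{Broadcasting on trees near criticality}, ISIT, 2020.
\bibitem{HLL} P.~W. Holland, K.~B. Laskey, and S.~Leinhardt, \emph{Stochastic blockmodels: first steps}, Social Networks \textbf{5} (1983).
\bibitem{HHMRS} S.~B. Hopkins, Y.~Hua, S.~Mohanty, A.~Rajaraman, and D.~Steurer, \emph{Optimal robust community detection}, arXiv:2611.25157.
\bibitem{Karlin} S.~Karlin, \emph{Total Positivity}, Stanford University Press, 1968.
\bibitem{KSV} O.~Khorunzhy, M.~Shcherbina, and V.~Vengerovsky, \emph{Eigenvalue distribution of large weighted random graphs}, J. Math. Phys. \textbf{45} (2004).
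\bibitem{KMM} F.~Krzakala, C.~Moore, E.~Mossel, J.~Neeman, A.~Sly, L.~Zdeborov\'a, and P.~Zhang, \emph{Spectral redemption in clustering sparse networks}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013).
\bibitem{Mas} L.~Massouli\'e, \emph{Community detection thresholds and the weak Ramanujan property}, STOC, 2014.
\bibitem{MRW} S.~Mohanty, P.~Raghavendra, and D.~X. Wu, \emph{Robust recovery for stochastic block models, simplified and generalized}, STOC, 2024.
\bibitem{MNS15} E.~Mossel, J.~Neeman, and A.~Sly, \emph{Reconstruction and estimation in the planted partition model}, Probab. Theory Related Fields \textbf{162} (2015).
\bibitem{MNS16} E.~Mossel, J.~Neeman, and A.~Sly, \emph{Belief propagation, robust reconstruction and optimal recovery of block models}, Ann. Appl. Probab. \textbf{26} (2016).
\bibitem{MNS18} E.~Mossel, J.~Neeman, and A.~Sly, \emph{A proof of the block model threshold conjecture}, Combinatorica \textbf{38} (2018).
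\bibitem{Noiry} N.~Noiry, \emph{Spectral measures of spiked random matrices}, J. Theoret. Probab. \textbf{34} (2021).
\bibitem{SKZ} A.~Saade, F.~Krzakala, and L.~Zdeborov\'a, \emph{Spectral clustering of graphs with the Bethe Hessian}, NIPS, 2014; arXiv:1406.1880.
\bibitem{Sly} A.~Sly, \emph{Reconstruction for the Potts model}, Ann. Probab. \textbf{39} (2011).
\bibitem{SZ22} L.~Stephan and Y.~Zhu, \emph{Sparse random hypergraphs: non-backtracking spectra and community detection}, FOCS, 2022; arXiv:2203.07346.
\bibitem{SZ25} L.~Stephan and Y.~Zhu, \emph{Community detection with the Bethe-Hessian}, COLT, 2025; arXiv:2411.02835.
\bibitem{YP} Q.~Yu and Y.~Polyanskiy, \emph{Ising model on locally tree-like graphs: uniqueness of solutions to cavity equations}, IEEE Trans. Inform. Theory \textbf{70} (2024).
\end{thebibliography}

\end{document}
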